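\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Divisor varieties of symmetric products of arbitrary curves}
\author{Claude}
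\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On a general curve, the spaces $W^r_d$ and $G^r_d$ of line bundles and linear series are described by the theorems of Kempf, Kleiman--Laksov, Griffiths--Harris, Gieseker and Fulton--Lazarsfeld (see \cite{ACGH}). There is now a parallel theory for general curves of fixed gonality \cite{Pf,JR,CPJ,La,LLV}, where $W^r_d$ may have components of several dimensions.

Much less is known about families of divisors in higher dimension, where most results concern the paracanonical system \cite{Be,MPP}. Sheridan \cite{Sh} found a large class of computable examples. He described the irreducible components of two series of divisor varieties on the symmetric products of a \emph{Petri-general} curve, and showed that their intersections, \emph{as sets}, are fibered in subspace varieties. We know of no later improvement. Here we remove the hypothesis on the curve, and we determine the scheme structure in the case he considered.

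Let $C$ be a smooth complex projective curve of genus $g\ge2$, and let $C_k$ be its $k$th symmetric product, with $k\ge2$. A line bundle $L$ of degree $d$ on $C$ gives two line bundles on $C_k$: the descent $T_L$ of $L^{\boxtimes k}$, and the determinant $N_L$ of the tautological bundle $L^{[k]}$. Their N\'eron--Severi classes are written $t(d)$ and $n(d)$. We treat the two cases together. Thus $\lambda$ is $t(d)$ or $n(d)$, the functor $\bS$ is $S^k$ or $\wedge^k$ respectively, and
\[
\sigma(a)=\dim\bS\CC^a,\qquad \chi=d-g+1 .
\]
The scheme $\Div=\Div^\lambda(C_k)$ of effective divisors of class $\lambda$ has an Abel--Jacobi map
\[
u:\Div\longrightarrow \Pic^\lambda(C_k)\cong\Pic^d(C).
\]
Its fiber over $L$ is $\PP\,\bS H^0(L)$, where $\PP$ always denotes the space of lines.

Following \cite{Sh}, the \emph{enclosing space} $\Enc(D)$ of a divisor $D=[\eta]$ in this fiber is the smallest $V\subset H^0(L)$ with $\eta\in\bS V$. Its dimension is $\enc(D)$. The \emph{subspace variety} $\Sub_e(\bS H^0(L))$ is the locus where $\enc\le e$. The possible enclosing dimensions, which we call \emph{admissible} integers, are
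\begin{itemize}
\item all $e\ge1$, if $\bS=S^k$;
\item the even $e\ge2$, if $\bS=\wedge^2$;
\item $e=k$ and all $e\ge k+2$, if $\bS=\wedge^k$ with $k\geq 3$.
\end{itemize}
When $\sigma(a)>0$, we write $\bar a$ for the largest admissible integer $\le a$. It equals $a$ or $a-1$.

Suppose that $a\ge\max(1,\chi)$ and $\sigma(a)>0$, and let $Y$ be an irreducible component of $W^{a-1}_d$. The general member of $Y$ has $h^0=a$. Put
\[
Z_Y=\overline{u^{-1}(Y\setminus W^a_d)}\subset\Div,\qquad
X_Y=\overline{\{(L,V):L\in Y\setminus W^a_d\}}\subset G^{\bar a-1}_d .
\]
Call $Y$ \emph{rigid} if, for general $L\in Y$, a general hyperplane of $H^0(L)$ is not a limit of complete linear series in $G^{a-2}_d$.

\begin{theorem}\label{A}
Let $C$ be any smooth projective curve of genus $g\geq 2$.
\begin{enumerate}
\item The irreducible components of $\Div^\lambda(C_k)$ are exactly the $Z_Y$ for which $a$ is admissible or $Y$ is rigid. They are pairwise distinct, and $\dim Z_Y=\dim Y+\sigma(a)-1$. In particular, for every $k\ge2$, the components of $\Div^{t(d)}(C_k)$ correspond bijectively to the components of all the $W^r_d$ with $r\ge\max(0,d-g)$.
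\item If $Z_Y$ is a component, then $X_Y$ is a component of $G^{\bar a-1}_d$, and the multiplicity of $\Div$ along $Z_Y$ equals that of $G^{\bar a-1}_d$ along $X_Y$.
\item The fiber of $Z_{Y_1}\cap\dots\cap Z_{Y_s}$ over $L$ is the union of the spaces $\PP\,\bS(V_1\cap\dots\cap V_s)$, taken over all choices of $(L,V_i)\in X_{Y_i}$.
\end{enumerate}
\end{theorem}

We say that $C$ is \emph{Petri in degree $d$} if the multiplication map
\[
\mu:H^0(L)\otimes H^0(K_C-L)\to H^0(K_C)
\]
is injective for all $L\in\Pic^d(C)$. In this case we can describe the singularities.

\begin{theorem}\label{B}
Suppose that $C$ is Petri in degree $d$.
\begin{enumerate}
\item The scheme $\Div^\lambda(C_k)$ is reduced.
\item Every irreducible component, and every scheme-theoretic intersection of components, is normal and Cohen--Macaulay with rational singularities. Its nonempty scheme-theoretic fibers over $\Pic^d(C)$ are reduced subspace varieties.
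\item A divisor $D\in u^{-1}(L)$ is a singular point of $\Div^\lambda(C_k)$ if and only if $h^1(L)>0$ and $\enc(D)<\overline{h^0(L)}$.
\end{enumerate}
\end{theorem}

Some hypothesis is needed here. On special curves $\Div$ can be non-reduced, a component can be non-normal, and its fibers need not be subspace varieties (Examples \ref{cone} and \ref{nonnormal}). If the $W^r_d$ merely have the expected dimension, then $\Div$ has no embedded components, and Proposition \ref{BN} says exactly when it is reduced.

To apply Theorem \ref{A} to $n(d)$ one has to know which $Y$ are rigid. We decide this for the general curve of every gonality, and obtain a purely numerical answer.

\begin{theorem}\label{C}
Let $C\to\PP^1$ be a general cover of degree $\nu\ge2$ and genus $g$. Consider the triples of integers $(a,\ell,m)$ which satisfy, with $b=a-\chi$,
\begin{equation}\label{triples}
0\le\ell<a,\quad 0\le m<b,\quad \ell+m=\max(0,a+b-\nu),\quad ab-\ell m\le g .
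\end{equation}
Retain those for which $\sigma(a)>0$ and
\[
a\text{ is admissible,}\qquad\text{or}\qquad \ell\ge2\ \text{ and }\ 2m\ge b .
\]
Then $\Div^\lambda(C_k)$ is generically reduced, and its components are:
\begin{enumerate}
\item one component dominating $\Pic^d(C)$, if $\chi\ge1$ and $\sigma(\chi)>0$;
\item one component of dimension $g-ab+\ell m+\sigma(a)-1$ for each retained triple with $ab-\ell m<g$;
\item $N(a,\ell,m)$ complete linear systems for each retained triple with $ab-\ell m=g$, where $N(a,\ell,m)$ is the Larson--Larson--Vogt number recalled in \S\ref{split}.
\end{enumerate}
\end{theorem}

\begin{example}[Degree $g-1$]
Take $d=g-1$, with $g$ not a square. On a Petri-general curve, $\Div^{t(d)}(C_k)$ has $\lfloor\sqrt g\rfloor$ components and $\Div^{n(d)}(C_2)$ has $\lfloor\sqrt g/2\rfloor$. In the second case only even values of $a$ contribute.

On a general hyperelliptic curve the triples are $(a,a-1,a-1)$ with $2a-1\le g$. The two counts become $\lfloor(g+1)/2\rfloor$ and $\lfloor(g-1)/2\rfloor$, because every odd $a\ge3$ now gives a rigid locus.
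\end{example}

From \cite{Sh} we take the identification of the Picard sheaves of $C_k$, and the idea of covering $\Div$ by projective bundles over the $G^r_d$. The proof of Theorem \ref{B} rests on a local model that resembles a variety of complexes \cite{DS}. We study it by means of Weyl's traceless tensors (see \cite{Ko}) and Kempf's collapsing theorem \cite{Ke2}, which was applied in \cite{Sh} to the individual fibers of $u$. Theorem \ref{C} uses the description of $W^r_d$ in \cite{La,LLV}. We make no assertion about embedded components when some $W^r_d$ has excess dimension. Apart from Example \ref{other}, we consider only the classes $t(d)$ and $n(d)$.

\medskip
\noindent\textbf{Organization of the paper}: Section \ref{prelim} collects the Brill--Noether theory that we need and analyzes the local model. Section \ref{sym} proves the three theorems. Section \ref{ex} contains examples.

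\section{Preliminaries}\label{prelim}

\subsection{Brill--Noether loci}\label{bn}
The following facts are in \cite[Chapters IV and V]{ACGH}. Fix $L_0\in\Pic^d(C)$, and put $A=H^0(L_0)$ and $B=H^1(L_0)$. On a neighborhood $U$ of $L_0$ there is a morphism
\begin{equation}\label{phi}
\phi:U\to\Hom(A,B),\qquad\phi(L_0)=0,
\end{equation}
such that the complex $A\otimes\cO_U\to B\otimes\cO_U$ computes the cohomology of a Poincar\'e bundle after any base change. The differential of $\phi$ at $L_0$ is the cup product, which is the transpose of $\mu$. If $\mu$ is injective at $L_0$, we may therefore take $\phi$ to be smooth.

Write $\cS$ for the tautological subbundle on the Grassmannian $G(e,A)$, and also on $G^{e-1}_d$. Over $U$, the scheme $G^{e-1}_d$ is the subscheme of $U\times G(e,A)$ defined by $\phi|_{\cS}=0$. Each of its components has dimension at least
\[
\rho_e=g-e(e-\chi),
\]
and it is nonempty if $\rho_e\geq 0$. Its tangent spaces satisfy
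\begin{equation}\label{tangent}
\dim T_{(L,V)}G^{e-1}_d=e\,(h^0(L)-e)+g-\dim\mu\big(V\otimes H^0(K_C-L)\big).
\end{equation}
For $a\ge\max(1,\chi)$, no component of $W^{a-1}_d$ lies in $W^a_d$ \cite[Lemma IV.3.5]{ACGH}.

We say that $C$ is \emph{Brill--Noether general in degree $d$} if $\dim W^{a-1}_d\le\rho_a$ for all $a\ge\max(1,\chi)$, where negative dimension means empty. This holds if $C$ is Petri in degree $d$. In the Petri case $G^{e-1}_d$ is smooth of dimension $\rho_e$. It is irreducible if $\rho_e>0$, and if $\rho_e=0$ it consists of
\begin{equation}\label{cast}
g!\prod_{i=0}^{e-1}\frac{i!}{(e-\chi+i)!}
\end{equation}
points.

\subsection{Enclosing spaces}\label{enc}
Let $\bS'$ be $S^{k-1}$ or $\wedge^{k-1}$, according as $\bS$ is $S^k$ or $\wedge^k$. For a vector space $A$ and $\eta\in\bS A$, the space $\Enc(\eta)$ is the image of the contraction
\[
c_\eta:\bS'A^*\to A .
\]
So $\enc$ is lower semicontinuous, and $\eta\in\bS V$ if and only if $\Enc(\eta)\subset V$.

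\begin{lemma}\label{adm}
The values of $\enc$ on nonzero tensors are the admissible integers. Suppose that $\dim A=a$ and $\sigma(a)>0$, and put $e=\bar a$. Then $\eta\mapsto(\Enc(\eta),\eta)$ is an isomorphism from the dense open subset $\{\enc=e\}$ of $\PP\,\bS A$ onto the open subset $\{\enc=e\}$ of the bundle $\PP(\bS\cS)$ over $G(e,A)$.
\end{lemma}

\begin{proof}
For $S^k$, the tensor $v_1^k+\dots+v_e^k$ has enclosing dimension $e$ when the $v_i$ are independent. For $\wedge^2$, the enclosing dimension is the rank. Now take $\wedge^k$ with $k\ge3$. Every element of $\wedge^k\CC^{k+1}$ is decomposable, so $k+1$ does not occur. For $e\ge k+2$, the elements of $\wedge^k\CC^e$ with $\enc<e$ form a set of dimension at most $e-1+\binom{e-1}{k}<\binom ek$, so $e$ occurs.

For the second assertion, $e$ is the maximal rank of $c_\eta$. On the smooth open set where it is attained, the image of $c_\eta$ is a subbundle. This gives a morphism inverse to the projection.
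\end{proof}

\subsection{The local model}\label{model}
Let $A$ and $B$ be vector spaces, with $\dim A=a$. Let
\[
\cX\subset\Hom(A,B)\times\bS A
\]
be the subscheme of pairs $(\psi,\eta)$ defined by the entries of $\psi\circ c_\eta$. For $0\le e\le f\le a$, let $\cX_{e,f}\subset\cX$ be the reduced closed subscheme on which $\enc(\eta)\le e$ and $\dim\ker\psi\ge f$.

Fix a basis $v_1,\dots,v_a$ of $A$. The dominant weights of $\GL(A)$ are the sequences
\[
[\alpha;\beta]=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1),
\]
where $\alpha,\beta$ are partitions whose lengths satisfy $l(\alpha)+l(\beta)\le a$.

\begin{proposition}\label{local}
\begin{enumerate}
\item The scheme $\cX$ is reduced.
\item The ideal of $\cX_{e,f}$ in $\CC[\cX]$ is the sum of the $\GL(A)$-isotypic components of those weights $[\alpha;\beta]$ for which $l(\alpha)>a-f$ or $l(\beta)>e$.
\item The variety $\cX_{e,f}$ has rational singularities.
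\end{enumerate}
\end{proposition}

\begin{proof}
Write $\CC[\cX]=(P\otimes Q)/I$, where $P=\Sym(A\otimes B^*)$ and $Q=\Sym(\bS A^*)$. Let $P^+_\alpha\subset P$ and $Q^+_\beta\subset Q$ be the spaces of highest weight vectors of weights $[\alpha;0]$ and $[0;\beta]$.

\smallskip
\emph{Step 1: every highest weight vector of weight $[\alpha;\beta]$ in $\CC[\cX]$ comes from $P^+_\alpha\otimes Q^+_\beta$.}
The ideal $I$ is bihomogeneous, so we may work in one bidegree $(p,s)$. Put $q=ks$. There is an equivariant surjection
\[
A^{\otimes p}\otimes(A^*)^{\otimes q}\otimes(B^*)^{\otimes p}\longrightarrow P_p\otimes Q_s .
\]
The generators of $I$ are the elements $\sum_i(v_i\otimes y)(v_i^*\cdot w)$, with $y\in B^*$ and $w\in\bS'A^*$. Hence any tensor obtained by inserting $\sum_i v_i\otimes v_i^*$ into one $A$-slot and one $A^*$-slot maps into $I$.

Suppose that the irreducible representation $[\alpha;\beta]$ occurs in $A^{\otimes p}\otimes(A^*)^{\otimes q}$. Then $|\alpha|=p-j$ and $|\beta|=q-j$ for some $j\ge0$. This representation also occurs in $A^{\otimes(p-j)}\otimes(A^*)^{\otimes(q-j)}$. Its isotypic component therefore lies in the span of the images of the equivariant maps
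\[
A^{\otimes(p-j)}\otimes(A^*)^{\otimes(q-j)}\to A^{\otimes p}\otimes(A^*)^{\otimes q}.
\]
By the first fundamental theorem of invariant theory, these maps are spanned by those which pair off the slots. If $j>0$, every such pairing joins an $A$-slot of the target to an $A^*$-slot of the target, and so performs an insertion. Thus only weights with $|\alpha|=p$ and $|\beta|=q$ survive modulo $I$.

Now $P_p\otimes Q_s$ is a direct sum of products $S_{\alpha'}A\otimes S_{\beta'}A^*$ of Schur modules, with $|\alpha'|=p$ and $|\beta'|=q$. A highest weight $[\alpha;\beta]$ of such a product is the sum of $[\alpha';0]$ and a weight of $S_{\beta'}A^*$. All entries of the latter are $\le0$, so $\alpha_i\le\alpha_i'$ for all $i$. In the same way $\beta_i\le\beta'_i$. Comparing sizes gives $\alpha=\alpha'$ and $\beta=\beta'$. The highest weight vector in question is then the product of the highest weight vectors of the two factors. Step 1 follows by complete reducibility.

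\smallskip
\emph{Step 2: restriction to linear subspaces.}
Let $V\subset K\subset A$ be spanned by the last $e$ and the last $f$ basis vectors respectively, and put
\[
\Lambda_{e,f}=\Hom(A/K,B)\times\bS V .
\]
Then $\cX_{e,f}=\GL(A)\cdot\Lambda_{e,f}$.

Because of their weight, elements of $P^+_\alpha$ involve only the coordinates of $\psi(v_1),\dots,\psi(v_{l(\alpha)})$. Likewise, elements of $Q^+_\beta$ involve only the last $l(\beta)$ dual basis vectors. If $l(\alpha)\le a-f$ and $l(\beta)\le e$, all these coordinates remain independent on $\Lambda_{e,f}$. In that case $P^+_\alpha\otimes Q^+_\beta$ injects into $\CC[\Lambda_{e,f}]$.

Take $e=l(\beta)$ and $f=a-l(\alpha)$. By Step 1, no highest weight vector of $\CC[\cX]$ is nilpotent. The nilradical is $\GL(A)$-stable, so it is zero. This proves (1).

If $l(\alpha)>a-f$, then $S_\alpha(A/K')=0$ for every $K'$ of dimension $f$, so $P^+_\alpha$ vanishes on $\cX_{e,f}$. If $l(\beta)>e$, then $S_\beta V'^*=0$ for every $V'$ of dimension $e$, so $Q^+_\beta$ vanishes on $\cX_{e,f}$. We have now found all the highest weight vectors in the ideal of $\cX_{e,f}$, and (2) follows.

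\smallskip
\emph{Step 3.}
Kempf's theorem \cite{Ke2} (see \cite[\S1]{Lo} for this formulation) says the following. Let $G$ be a connected reductive group in characteristic zero, and let $\Lambda$ be a subspace of a $G$-module. If $\Lambda$ is stable under a parabolic subgroup whose unipotent radical acts trivially on $\Lambda$, then $G\cdot\Lambda$ has rational singularities. The unipotent radical of the stabilizer of $V\subset K$ acts trivially on $V$ and on $A/K$, hence on $\Lambda_{e,f}$. This proves (3).
\end{proof}

By (2), the ideals of the $\cX_{e,f}$ generate a distributive lattice. Moreover, as schemes,
\begin{equation}\label{meet}
\cX_{e,f}\cap\cX_{e',f'}=\cX_{\min(e,e'),\,\max(f,f')} .
\end{equation}
We write $\PP\cX$ and $\PP\cX_{e,f}$ for the corresponding subschemes of $\Hom(A,B)\times\PP\,\bS A$. Proposition \ref{local}(1) and (3) and equation \eqref{meet} hold for these as well, since they are the bases of $\CC^*$-bundles.

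\subsection{Splitting loci}\label{split}
Let $\pi:C\to\PP^1$ be a general cover of degree $\nu$ and genus $g$. For a bundle $E$ of rank $\nu$ on $\PP^1$ with $\chi(E)=\chi$, let $\Sigma_E\subset\Pic^d(C)$ be the locus where $\pi_*L\cong E$. Put $\delta(E)=\dim\Ext^1(E,E)$. We use the following results, which are classical for $\nu=2$.

\begin{itemize}
\item[(S1)] For every $L$, the map $H^1(\cO_C)\to\Ext^1(\pi_*L,\pi_*L)$ is surjective. Equivalently, $L\mapsto\pi_*L$ is a smooth morphism to the stack of vector bundles on $\PP^1$ \cite[\S\S1, 4]{La}.
\item[(S2)] The locus $\Sigma_E$ is empty if $\delta(E)>g$, and otherwise is nonempty and smooth of dimension $g-\delta(E)$ \cite[Theorem 1.2]{La}. It is irreducible if $\delta(E)<g$. If $\delta(E)=g$, its cardinality is the number of reduced words of an explicit affine permutation attached to $E$ \cite[Theorems 1.2 and 1.4]{LLV}.
\item[(S3)] Let $a\ge1$ and $b=a-\chi\ge1$. The components of $W^{a-1}_d$ are the closures of the components of the loci $\Sigma_{E(a,\ell,m)}$, where $(a,\ell,m)$ satisfies \eqref{triples} \cite[Corollary 1.3 and Lemma 2.2]{La}.
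\end{itemize}

In (S3) we have reparametrized Larson's splitting types as
\[
E(a,\ell,m)=E_+\oplus\cO(-1)^{\oplus\max(0,\nu-a-b)}\oplus E_- .
\]
Here $E_+$ is balanced of rank $a-\ell$ and degree $\ell$, and $F=E_-^*\otimes\omega_{\PP^1}$ is balanced of rank $b-m$ and degree $m$. The middle summand occurs only when $\ell=m=0$. For $E=E(a,\ell,m)$ we therefore have
\begin{equation}\label{ext}
\Ext^1(E,E)=\Ext^1(E_+,E_-)=H^0(E_+\otimes F)^*,\qquad\delta(E)=ab-\ell m .
\end{equation}
When $\delta(E)=g$, we write $N(a,\ell,m)$ for the cardinality in (S2).

\section{Symmetric Products}\label{sym}

\subsection{Local equations}
Let $\mathcal F$ be a Picard sheaf of $C$ on $\Pic^d(C)$. Sheridan proved, for every curve, that $\bS\mathcal F$ is a Picard sheaf of $C_k$ \cite[\S\S3.2--3.3]{Sh}. That is,
\[
\Div\cong\operatorname{Proj}\Sym(\bS\mathcal F)
\]
as schemes over $\Pic^d(C)$. In the chart \eqref{phi}, $\mathcal F$ is the cokernel of the transpose of $\phi$. Hence $\bS\mathcal F$ is the cokernel of the induced map $B^*\otimes\bS'A^*\otimes\cO_U\to\bS A^*\otimes\cO_U$. This gives an equality of schemes
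\begin{equation}\label{eq}
u^{-1}(U)=\{(L,[\eta]):\phi(L)\circ c_\eta=0\}=(\phi\times\mathrm{id})^{-1}(\PP\cX)\subset U\times\PP\,\bS A .
\end{equation}
Since $\phi(L_0)=0$, linearizing at a point $D$ over $L_0$ gives
\begin{equation}\label{TD}
\dim T_D\Div=\sigma(h^0(L_0))-1+g-\dim\mu\big(\Enc(D)\otimes H^0(K_C-L_0)\big).
\end{equation}

\subsection{Components for an arbitrary curve}
Let $e$ be admissible, and let $e^+$ be the next admissible integer. As in \cite[\S3.5]{Sh}, there is a proper morphism
\[
\gamma_e:\PP(\bS\cS)\to\Div,\qquad(L,V,[\eta])\mapsto(L,[\eta]),
\]
from a projective bundle over $G^{e-1}_d$. Consider the open subschemes
\begin{align*}
G^\circ_e&=\{(L,V):h^0(L)<e^+\}\subset G^{e-1}_d,\\
\Omega_e&=\{D:\ h^0(u(D))<e^+,\ \enc(D)\ge e\}\subset\Div .
\end{align*}
Equivalently, $\Omega_e$ consists of the $D$ with $\enc(D)=e=\overline{h^0(u(D))}$.

\begin{lemma}\label{open}
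The $\Omega_e$ are pairwise disjoint, and their union is dense in $\Div$. The map $\gamma_e$ induces an isomorphism of schemes from the open subset $\{\enc=e\}$ of $\PP(\bS\cS)|_{G_e^\circ}$ onto $\Omega_e$. In particular, $\Omega_e\to G^\circ_e$ is smooth and surjective, with irreducible fibers.
\end{lemma}

\begin{proof}
Disjointness is clear from the second description of $\Omega_e$. The union is dense because it contains the general point of every nonempty fiber of $u$.

Take the chart \eqref{phi} at a point $L_0$ with $\overline{h^0(L_0)}=e$. Over $U$, the scheme $\Omega_e$ is cut out by $\phi\circ c_\eta=0$ in $U\times\{\enc=e\}$. By Lemma \ref{adm}, $\{\enc=e\}$ is an open subset of the bundle $\PP(\bS\cS)$ over $G(e,A)$, and on it $c_\eta$ is a surjection onto $\cS$. The equations $\phi\circ c_\eta=0$ and $\phi|_\cS=0$ therefore define the same subscheme. The second of these is the equation of $G^{e-1}_d$.
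\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{open}, the components of $\Div$ correspond bijectively to the pairs $(e,X)$, where $e$ is admissible and $X$ is a component of $G^{e-1}_d$ meeting $G^\circ_e$. The component attached to $(e,X)$ is $\gamma_e(\PP(\bS\cS)|_X)$. Multiplicities correspond, since they are preserved by smooth morphisms.

Let $a$ be the generic value of $h^0$ on such an $X$. Then $a\ge\max(1,\chi)$ and $\bar a=e$. The locus $h^0=a$ in $G^{e-1}_d$ is a Grassmann bundle over $W^{a-1}_d\setminus W^a_d$. The closures of its components are the $X_Y$, for $Y$ a component of $W^{a-1}_d$. Hence $X=X_Y$ for a unique $Y$.

Conversely, fix $Y$ and put $e=\bar a$. By semicontinuity, any component of $G^{e-1}_d$ strictly containing $X_Y$ has generic $h^0$ at most $a$. Equality is impossible by the previous paragraph. If $a=e$, there is thus no such component. If $a=e+1$, such a component exists exactly when $X_Y$ lies in the closure of the complete series, that is, when $Y$ is not rigid.

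For $L\in Y\setminus W^a_d$, every element of $\bS H^0(L)$ has enclosing dimension at most $e$. Therefore
\begin{equation}\label{image}
\gamma_e(\PP(\bS\cS)|_{X_Y})=Z_Y .
\end{equation}
The dimension of $Z_Y$ is that of a $\PP^{\sigma(a)-1}$-bundle over $Y\setminus W^a_d$. This proves (1) and (2).

By \eqref{image}, a divisor $D$ over $L$ lies in $Z_Y$ if and only if $\Enc(D)\subset V$ for some $(L,V)\in X_Y$. This proves (3).
\end{proof}

\subsection{The scheme structure}
For $1\le e\le f$, give the reduced structure to the closed sets
\[
Z_{e,f}=\{D:\enc(D)\le e,\ h^0(u(D))\ge f\},\qquad Z_e=Z_{e,e}.
\]
For admissible $e$, the set $Z_e$ is the image of $\gamma_e$. Put
\[
\cE=\{\bar a:\ a\ge\max(1,\chi),\ \rho_a\ge0,\ \sigma(a)>0\}.
\]

\begin{lemma}\label{list}
If $C$ is Brill--Noether general in degree $d$, then the components of $\Div$ are the components of the $Z_e$ with $e\in\cE$. Those of $Z_e$ correspond bijectively to those of $G^{e-1}_d$.
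\end{lemma}

\begin{proof}
For $a>\max(e,\chi)$, the locus $h^0=a$ in $G^{e-1}_d$ has dimension at most
\[
\rho_a+e(a-e)=\rho_e-(a-e)(a-\chi)<\rho_e .
\]
So the generic value of $h^0$ on every component of $G^{e-1}_d$ is $\max(e,\chi)$. Hence $G_e^\circ$ is dense and nonempty if $e\in\cE$, and is empty for the other admissible $e$. Now apply Lemma \ref{open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose the charts \eqref{phi} with $\phi$ smooth. By \eqref{eq}, $u^{-1}(U)$ is a smooth pullback of $\PP\cX$, so it is reduced by Proposition \ref{local}(1). This proves (1).

In the same way, the pullback of $\PP\cX_{e,f}$ is reduced and has rational singularities. It is therefore the part of $Z_{e,f}$ over $U$. (If $f>h^0(L_0)$, that part is empty.) By \eqref{meet}, we have as schemes
\[
Z_{e_1}\cap\dots\cap Z_{e_s}=Z_{e_1,e_s}\qquad\text{for }e_1\leq\dots\leq e_s .
\]
Each $Z_e$ is normal, so its irreducible components are its connected components. By Lemma \ref{list}, every intersection of components of $\Div$ is then open and closed in some $Z_{e,f}$.

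The fiber of $\cX_{e,f}$ over $\psi=0$ has as coordinate ring the part of $\CC[\cX_{e,f}]$ of degree zero in $\psi$. This is a subring of a reduced ring. So the scheme-theoretic fiber of $Z_{e,f}$ over $L_0\in W^{f-1}_d$ is the reduced variety $\Sub_e(\bS H^0(L_0))$. This proves (2).

For (3), put $a=h^0(L)$ and $b=h^1(L)$. If $b=0$, then $u$ is a projective bundle near $L$. If $\enc(D)=\bar a$, then $D$ lies in $\Omega_{\bar a}$, which is smooth over the smooth scheme $G_d^{\bar a-1}$. In both cases $D$ is a smooth point.

Suppose finally that $b>0$ and $\enc(D)<\bar a$. By \eqref{TD} and the injectivity of $\mu$,
\[
\dim T_D\Div=\sigma(a)-1+g-b\enc(D).
\]
This exceeds the dimension of the tangent space at a general point of $u^{-1}(L)$, which is a smooth point of $\Div$. The smooth points of $\Div$ in $u^{-1}(L)$ form a connected set, along which that dimension is constant. Hence $D$ is singular.
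\end{proof}

\begin{remark}
In the Petri case, $\Div$ thus has $|\cE|$ components, with one exception. If $\rho_e=0$ for some $e\in\cE$, then $Z_e$ is a disjoint union of projective spaces, whose number is \eqref{cast}.

Let $r_d$ and $R_d$ be the least and greatest values of $r \ge 0$ such that some $L$ of degree $d$ has $h^0(L)=r+1$. For $t(d)$ we get $|\cE|=R_d-r_d+1$ for all $k\ge2$. This corrects the counts printed in \cite[\S1]{Sh}. The count $R_d-r_d$ given there for $k\ge3$ would be zero for $d\ge2g-1$, when $\Div$ is a projective bundle. The count given for $k=2$ omits the symmetric tensors of odd rank.
\end{remark}

Part of Theorem \ref{B} survives under a hypothesis on dimensions alone.

\begin{proposition}\label{BN}
Suppose that $C$ is Brill--Noether general in degree $d$. Then $\Div$ has no embedded components. It is reduced if and only if $W^{e-1}_d$ is generically reduced for every admissible $e>\chi$. In that case $Z_e$ is Cohen--Macaulay for every $e\in\cE$.
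\end{proposition}

\begin{proof}
Work in a chart \eqref{phi}, and put $H=\Hom(A,B)$. Let $\mathcal Z$ be one of the varieties $\PP\cX_{e,f}$. It is Cohen--Macaulay. It is also invariant under $\GL(A)\times\GL(B)$, so over each rank stratum of $H$ its fibers have constant dimension.

By hypothesis, the preimage in $U$ of each rank stratum has codimension at least that of the stratum. Hence
\[
\dim(U\times_H\mathcal Z)\le\dim U+\dim\mathcal Z-\dim H .
\]
The $\dim H$ equations of $U\times_H\mathcal Z$ in $U\times\mathcal Z$ therefore form a regular sequence. It follows that $U\times_H\mathcal Z$ is Cohen--Macaulay, and that $\operatorname{Tor}^{\cO_H}_i(\cO_U,\cO_{\mathcal Z})=0$ for $i>0$.

Let $e_1<\dots<e_s$ be the elements of $\cE$ not exceeding $\dim A$. Let $\mathcal Y_i$ be the union of the $\PP\cX_{e_j,e_j}$ with $j\le i$. Then $\mathcal Y_s=\PP\cX$, by Proposition \ref{local}(1). By \eqref{meet} and distributivity there are exact sequences
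\[
0\to\cO_{\mathcal Y_i}\to\cO_{\mathcal Y_{i-1}}\oplus\cO_{\PP\cX_{e_i,e_i}}\to\cO_{\PP\cX_{e_{i-1},e_i}}\to0 .
\]
They remain exact after pullback to $U$, by the vanishing of Tor. So $\cO_{\Div}$ embeds locally in $\bigoplus_i\cO_{\widetilde Z_i}$, where $\widetilde Z_i=U\times_H\PP\cX_{e_i,e_i}$ is Cohen--Macaulay with support $Z_{e_i}\cap u^{-1}(U)$.

Every associated point of $\Div$ is thus a generic point of some $Z_e$ with $e\in\cE$. By Lemma \ref{list}, it is a generic point of $\Div$. So there are no embedded components, and $\Div$ is reduced if and only if it is generically reduced.

By Lemmas \ref{open} and \ref{list}, this means that $G^{e-1}_d$ is generically reduced for all $e\in\cE$. For $e\le\chi$ this is automatic, since $G^{e-1}_d$ is generically a Grassmann bundle over $\Pic^d(C)$. For $e>\chi$, the map $G^{e-1}_d\to W^{e-1}_d$ is an isomorphism between dense open subschemes. This gives the criterion. When it holds, each $\widetilde Z_i$ is generically reduced and Cohen--Macaulay, so it equals $Z_{e_i}$ over $U$.
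\end{proof}

\subsection{Curves of fixed gonality}
We keep the notation of \S\ref{split}. Let $E=E(a,\ell,m)$. For a subspace $V\subset H^0(E)=H^0(E_+)$, consider the multiplication map
\[
\mu_V:V\otimes H^0(F)\to H^0(E_+\otimes F).
\]
It is surjective for $V=H^0(E_+)$, because all summands of $E_+$ and $F$ have nonnegative degree.

\begin{lemma}\label{hyper}
There is a hyperplane $V\subset H^0(E_+)$ with $\mu_V$ surjective if and only if $\ell\ge2$ and $2m\ge b$.
\end{lemma}

\begin{proof}
The map $\mu_V$ is the direct sum, over the summands $\cO(w)$ of $F$, of the maps
\[
V\otimes H^0(\cO(w))\to H^0(E_+(w)).
\]
The dimension of the target exceeds that of the source by $1+(1-\ell)w$. Surjectivity therefore forces $\ell\ge2$ and $w\ge1$ for all $w$. As $F$ is balanced of rank $b-m$ and degree $m$, the condition on the $w$ says that $2m\ge b$.

Conversely, let $\ell\ge2$. It suffices to find $V$ for which the displayed map is surjective when $w=1$. Let $x,y$ be coordinates on $\PP^1$.

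If $E_+$ has a summand $\cO(j)$ with $j\ge2$, take all sections of the other summands, together with all monomials of degree $j$ except $x^{j-1}y$. Multiplying these monomials by $x$ and $y$ gives every monomial of degree $j+1$.

Otherwise $E_+$ has a summand $\cO(1)^{\oplus2}$. Take all sections of the other summands, together with $(x,0)$, $(y,x)$ and $(0,y)$. The six products of these with $x$ and $y$ form a basis of $H^0(\cO(2)^{\oplus2})$.
\end{proof}

\begin{proposition}\label{rigid}
Let $Y$ be a component of $W^{a-1}_d$ of type $(a,\ell,m)$, with $a\geq 2$. Then $Y$ is rigid if and only if $\ell\ge2$ and $2m\ge b$. In that case $G^{a-2}_d$ is smooth at a general hyperplane of $H^0(L)$, for general $L\in Y$.
\end{proposition}

\begin{proof}
Let $L\in Y\cap\Sigma_E$. The cup product $H^0(L)\to H^1(L)$ with a class in $H^1(\cO_C)$ agrees with the Yoneda product $H^0(E)\to H^1(E)$ with its image in $\Ext^1(E,E)$. By (S1), \eqref{ext} and Serre duality, it follows that
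\begin{equation}\label{rank}
\dim\mu\big(V\otimes H^0(K_C-L)\big)=\operatorname{rank}\mu_V
\end{equation}
for every subspace $V\subset H^0(L)$.

Suppose that $\ell\ge2$ and $2m\ge b$. By Lemma \ref{hyper}, $\mu_V$ is surjective for a general hyperplane $V$. Its rank is then $ab-\ell m=g-\dim Y$. By \eqref{tangent}, the tangent space to $G^{a-2}_d$ at $(L,V)$ has dimension $a-1+\dim Y$. This is the dimension of the family of hyperplanes in members of $Y\setminus W^a_d$. That family therefore fills a neighborhood of $(L,V)$, and $G^{a-2}_d$ is smooth there. In particular, $Y$ is rigid.

In the remaining cases, let $V$ be any hyperplane. Since $\mu_V$ is not surjective, there is a nonzero $\xi\in\Ext^1(E_+,E_-)$ whose connecting map $H^0(E_+)\to H^1(E_-)$ kills $V$. This connecting map is nonzero, because $\mu_{H^0(E_+)}$ is surjective. Its kernel is thus exactly $V$.

The extensions with classes $t\xi$, together with the summands $\cO(-1)$ of $E$, form a family $E_t$ with $E_0=E$. The sections in $V$ extend over this family, and they span $H^0(E_t)$ for $t\ne0$. By (S1), over an \'etale neighborhood of $t=0$ there is a family of line bundles $L_t$ with $L_0=L$ and $\pi_*L_t\cong E_t$. So $(L,V)$ is a limit of complete linear series, and $Y$ is not rigid.
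\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We apply Theorem \ref{A}. If $a=\chi\geq 1$, then $Y=\Pic^d(C)$. Every line bundle has at least $\chi$ sections, so there are no complete series of smaller dimension, and $Y$ is rigid. This gives the component in (1). It is generically reduced, being generically a projective bundle over $\Pic^d(C)$.

For $a>\chi$, the loci $Y$ and their dimensions are given by (S2), (S3) and \eqref{ext}. Proposition \ref{rigid} says which of them are rigid. This gives (2) and (3).

It remains to see that these components are generically reduced. By Theorem \ref{A}(2), we must check that $G^{\bar a-1}_d$ is generically smooth along $X_Y$. If $a$ is not admissible, this is part of Proposition \ref{rigid}. If $a$ is admissible, then \eqref{tangent} and \eqref{rank} with $V=H^0(L)$ give a tangent space of dimension $g-ab+\ell m=\dim Y$.
\end{proof}

\section{Examples}\label{ex}

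\begin{example}[The paracanonical system]
Every curve is Petri in degree $2g-2$, because $h^0(K_C-L)\le1$. Since $K_{C_k}=N_{K_C}$, Theorem \ref{B} shows that the paracanonical system of $C_k$ is reduced for every $C$, and that its components have rational singularities.

Let $k\le g-1$. If $g$ is not admissible, the system is irreducible. If $g$ is admissible, it has two components, one of which is $|K_{C_k}|$. Their scheme-theoretic intersection is the reduced variety $\Sub_{g-1}(\wedge^kH^0(K_C))$, and this is the whole singular locus of the system. The set-theoretic intersection was found in \cite{Sh}, and the role of the parity of $g$ for $k=2$ goes back to \cite{Be}.
\end{example}

\begin{example}[A non-reduced divisor variety]\label{cone}
Let $C$ be a canonical curve of genus $4$ on a quadric cone. Then $W^2_3$ is empty and $W^1_3$ is supported at one point, so $C$ is Brill--Noether general in degree $3$. The scheme $W^1_3$ has length $2$, as its class is given by \eqref{cast}. Lemma \ref{open} gives
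\[
\Div^{n(3)}(C_2)\cong W^1_3\cong\operatorname{Spec}\CC[\epsilon]/(\epsilon^2).
\]
By Theorem \ref{A}(2), $\Div^{t(3)}(C_k)$ has a component of multiplicity $2$ for every $k\ge2$.
\end{example}

\begin{example}[A non-normal component]\label{nonnormal}
Let $C$ be hyperelliptic of genus $g\ge4$, let $M$ be its $g^1_2$, and take $\lambda=t(4)$. The locus $Y=W^1_4$ is irreducible, and $X_Y$ consists of the pencils $|M|+p+q$. Over $L=M^{\otimes2}$ these are the subspaces
\[
s\cdot H^0(M)\subset H^0(L)=S^2H^0(M),\qquad 0\ne s\in H^0(M).
\]
By Theorem \ref{A}(3), the fiber of $Z_Y$ over $L$ has dimension $k+1$. It is not a subspace variety, since $\Sub_1$ and $\Sub_2$ have dimensions $2$ and $k+2$.

Let $s_1,s_2$ be a basis of $H^0(M)$, and let $D$ be the divisor of $(s_1s_2)^k\in S^kH^0(L)$. The line $\Enc(D)=\langle s_1s_2\rangle$ lies in exactly two of the pencils above. So the proper birational map $\PP(S^k\cS)|_{X_Y}\to Z_Y$ has a disconnected fiber over $D$. By Zariski's main theorem, $Z_Y$ is not normal.
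\end{example}

\begin{example}[Trigonal curves]
Let $C$ be a general trigonal curve of genus $g\ge6$, and let $M$ be its $g^1_3$. The bundle $L=M^{\otimes2}$ has $a=3$ and $b=g-4$. It is an isolated point of $W^2_6$, of type $(3,2,g-6)$. By Theorem \ref{C}, the plane $|N_L|$ is a component of $\Div^{n(6)}(C_2)$ if and only if $2(g-6)\ge g-4$, that is, $g\ge8$. For $g=6$ and $g=7$, every member of $|N_L|$ deforms out of its linear equivalence class.
\end{example}

\begin{example}[Other classes]\label{other}
Fix $p\in C$. Let $x$ be the class of the divisor $p+C_{k-1}$ on $C_k$, and let $\theta$ be the pullback of the theta class. Then
\[
t(d)=dx,\qquad n(d)=(d-g-k+1)x+\theta .
\]
The remaining classes $ix+j\theta$ with $i,j\ge0$ have $j\ge2$. For these, on every curve, $\Div^{ix+j\theta}(C_k)$ is a projective bundle over the Picard variety. This is a consequence of results of Pareschi and Popa, as follows.

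Let $\alpha_k:C_k\to J(C)$ be the Abel--Jacobi map based at $p$, with image $W_k$. A line bundle of class $ix+j\theta$ has the form
\[
\mathcal L_{k,i}=\cO(p+C_{k-1})^{\otimes i}\otimes\alpha_k^*M,
\]
where $M$ has class $j\Theta$. It has nonzero sections, as $M$ is globally generated. So it suffices to show that its higher cohomology vanishes.

For $i=0$, use the equality $R\alpha_{k*}\cO_{C_k}=\cO_{W_k}$ (see \cite{Ke1}). The group $H^q(W_k,M)$ vanishes for $q>0$. This is clear if $k\ge g$. If $k<g$, it holds because $\cO_{W_k}(\Theta)$ is $M$-regular in the sense of \cite{PP}, and an ample twist of such a sheaf has no higher cohomology \cite[Proposition 2.9 and \S4]{PP}. The general case follows by induction on $i+k$ from the exact sequences
\[
0\to\mathcal L_{k,i-1}\to\mathcal L_{k,i}\to\mathcal L_{k-1,i}\to0 ,
\]
the case $k=0$ being trivial.

Together with Theorem \ref{A}, this describes the components of the divisor variety for every curve and every class $ix+j\theta$ with $i,j\ge0$.
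\end{example}

\end{document}
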